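\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},nosep}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Optimism with Minimum Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Whitmeyer's converse to the revelation principle: truthful direct mechanisms suffice in every environment only if the principal values each mechanism at its best equilibrium. The proof uses a single environment, in which one type of each agent plays a minimum-effort game and all other types find truth telling dominant. It also strengthens the theorem, since that environment has private values and independent uniform types at the same time, and one extra message for one agent is enough to beat every direct mechanism.
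\end{abstract}

A mechanism may have many equilibria, so a principal who compares mechanisms needs a rule for turning a set of equilibrium payoffs into a number. If her rule is to take the maximum, the revelation principle lets her confine her search to truthful direct mechanisms. The main theorem of \citet[Theorem~3.1]{W1} is that no other rule does so, among those that are continuous and lie between the minimum and the maximum. This remains true if only environments with private values and independent types are considered.

The difficulty is to produce, for a given finite set $F$ of numbers, an environment in which the principal can secure $\max F$ indirectly, while any direct mechanism that comes near $\max F$ brings the rest of $F$ along with it. Whitmeyer does this twice. His first environment has uniform types but interdependent values. There, agents coordinate on cyclic shifts of their types, and he classifies the mixed equilibria and fits a matrix of principal payoffs to the resulting list. His second has private values but a prior concentrated near one type profile. Its equilibrium payoffs are shown only to approximate $F$, which takes a limit over priors and a second analysis of nearly optimal direct mechanisms.

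I use one environment for everything. It has private values and uniform types, and it delivers $F$ exactly. No mixed equilibrium has to be computed, because the principal's payoff in any equilibrium is just the lowest number named in a certain coordination game. Of the three limiting arguments over games in the original proof, only one remains. The sole outside result I use is the existence of equilibrium in finite games.\footnote{\citet{W1} goes on to study unknown priors and transfers. Those are separate results, and I do not revisit them.}

\subsection*{Related papers}

The theorem is Whitmeyer's, and I keep his plan of attack: reduce to finite $F$, make the principal want the outcome to match the type profile so that a direct mechanism has no messages to spare, remove the bad equilibria by dominance with an added message, and handle nearby mechanisms through strict equilibria. What is new here is the environment. In a companion paper he proves an analogous theorem for the obedience principle, again using cyclic shifts.\footnote{See \citet{W2}. That construction, like mine, sometimes gives an agent a dominant action and uses payoff terms that cancel in expectation.}

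The other ingredients are classical. The revelation principle itself gives the easy direction.\footnote{See \citet{DHM} and \citet{Myerson}.} Adding messages to destroy unwanted equilibria is a standard tool of implementation theory,\footnote{See \citet{MMT} and \citet{MR}.} and the minimum-effort game is a standard example of coordination failure.\footnote{See \citet{Bryant} and \citet{VHBB}.} Finally, \citet{LSV} realize prescribed sets as equilibrium payoff sets of complete-information games, and they too combine strict equilibria with upper semicontinuity to obtain robustness to perturbations.

\section{Sketch}\label{sec:sketch}

Fix a finite set $F\subset\R$ with largest element $b$. Two players each name a number in $F$, and a player who names $r$ against $s$ earns
\[
s-|r-s|=2\min\{r,s\}-r.
\]
This is a minimum-effort game. Agreeing on any $a\in F$ is a strict equilibrium worth $a$. Moreover, a player earns exactly his own number whenever it does not exceed his opponent's. In a mixed equilibrium, then, the two players' lowest numbers must coincide, and each player earns that number. So the equilibrium payoffs are precisely the members of $F$.

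Now offer player 1 a safe action that pays him $c$, slightly less than $b$, and that player 2 treats as the number $c$. The safe action dominates every other number below $b$. Player 2 therefore names $b$, whereupon player 1 does too. Table~\ref{tab:game} shows an example.

\begin{table}[ht]
\centering
$\begin{array}{c|cc}
 & 0 & 3\\ \hline
0 & (0,0) & (0,-3)\\
3 & (-3,0) & (3,3)\\ \hline
c & (2,0) & (2,1)
\end{array}$
\caption{The game for $F=\{0,3\}$ and $c=2$. Without the last row, every equilibrium pays $0$ or $3$. With it, the only equilibrium pays $3$.}
\label{tab:game}
\end{table}

To turn this game into an environment, I let $F$ be each agent's set of types. Only the two types $b$ play the game. Every other type cares only about being reported correctly, and is there to use up a message. Since those types always tell the truth, their effect on type $b$'s expected utility is known in advance, and I subtract it from his utility. This is why private values require no change of prior. The principal obtains $b$ only by learning both types exactly, so a direct mechanism has no message left for the safe action.

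\section{The Design Problem}\label{sec:model}

The model is that of \citet{W1}. A \textit{finite environment} $E$ consists of agents $1,\ldots,n$, finite nonempty type sets $T_i$, a full-support common prior $p$ on $T\coloneqq\prod_iT_i$, a finite nonempty set $X$ of outcomes, and real payoffs $u_i(x,t)$ for the agents and $v(x,t)$ for the principal. Payoffs extend to lotteries by taking expectations. Values are \textit{private} if each $u_i$ depends on $t$ only through $t_i$, and types are \textit{independent} if $p$ is a product distribution.

A \textit{mechanism} $M$ consists of finite nonempty message sets $A_i$ and a rule $g\colon\prod_iA_i\to\Delta(X)$. A strategy of agent $i$ is a map $\sigma_i\colon T_i\to\Delta(A_i)$. A profile $\sigma$ is a (Bayesian Nash) \textit{equilibrium} if each type of each agent uses only messages that maximize his conditional expected utility against $\sigma_{-i}$. It is \textit{strict} if, in addition, each type has only one such message. Write $\Pi(M,\sigma)$ for the principal's ex ante expected payoff, and let
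\[
S(M)\coloneqq\{\Pi(M,\sigma)\colon\sigma\text{ is an equilibrium of }M\}.
\]
Finite games have equilibria \citep{Nash}, and the equilibrium conditions are closed, so $S(M)$ belongs to the family $\K(\R)$ of nonempty compact subsets of $\R$. A \textit{direct} mechanism has $A_i=T_i$ for all $i$, and so is a map $D\colon T\to\Delta(X)$. It is \textit{truthful} if honest reporting is one of its equilibria.

The principal assigns $M$ the value $\V(S(M))$. The function $\V\colon\K(\R)\to\R$ is continuous for the Hausdorff distance $d_H$ and \textit{internal}, meaning that $\min S\leq\V(S)\leq\max S$ for all $S$.\footnote{$d_H(S,S')$ is the least $\varepsilon\geq0$ such that each point of either set lies within $\varepsilon$ of the other set.} Let $V(E)$ be the supremum of this value over all mechanisms, and $V^T(E)$ its supremum over truthful direct ones.

\section{The Characterization}\label{sec:main}

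\begin{theorem}\label{thm:main}
For continuous and internal $\V$, these three statements are equivalent:
\begin{enumerate}
\item\label{c:value} Every finite environment $E$ has $V^T(E)=V(E)$.
\item\label{c:each} For any mechanism $M$ in any finite environment, some truthful direct mechanism $D$ has $\V(S(D))\geq\V(S(M))$.
\item\label{c:max} $\V=\max$ on $\K(\R)$.
\end{enumerate}
If \ref{c:max} fails, then some environment $E$ with two agents, private values, and independent uniform types has a mechanism $M^+$ with a unique equilibrium and
\begin{equation}\label{eq:gap}
\sup_{D\textnormal{ direct}}\V(S(D))<\V(S(M^+))=V(E).
\end{equation}
The equivalence persists if \ref{c:value} and \ref{c:each} are restricted to environments with private values and independent types, or further to those whose types are also uniform.
\end{theorem}

The supremum in \eqref{eq:gap} runs over all direct mechanisms, truthful or not. The statement contains all of Whitmeyer's Theorem~3.1, which obtains \eqref{eq:gap} with uniform types in one environment and with private values in another.

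\section{The proof}\label{sec:proof}

The first lemma records what the construction in \S\ref{sec:sketch} delivers.

\begin{lemma}\label{lem:environment}
Let $F\subset\R$ be finite with at least two elements, and let $b\coloneqq\max F$. Some environment with two agents, private values, independent uniform types, and $T\subseteq X$ has the following properties:
\begin{enumerate}
\item\label{p:match} $v(x,t)\leq b$, with equality if and only if $x=t$.
\item\label{p:direct} The direct mechanism $D^0$ whose outcome is the reported profile has $S(D^0)=F$, and each element of $F$ comes from a strict equilibrium.
\item\label{p:plus} Giving agent 1 one more message extends $D^0$ to a mechanism $M^+$ that has a unique equilibrium, and $S(M^+)=\{b\}$.
\end{enumerate}
\end{lemma}

The second says that direct mechanisms cannot approach $b$ without approaching all of $F$.

\begin{lemma}\label{lem:limit}
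In that environment, let $(D_m)$ be direct mechanisms with $\max S(D_m)\to b$. Then $d_H(S(D_m),F)\to0$ along a subsequence.
\end{lemma}

Both are proved in Appendix~\ref{app:proofs}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Assume \ref{c:max}. Given $M$, take an equilibrium $\sigma$ with payoff $\max S(M)$, and set $D(r)\coloneqq\sum_a\bigl(\prod_i\sigma_i(a_i\mid r_i)\bigr)g(a)$. Against honest opponents, reporting $r_i$ in $D$ gives type $t_i$ what playing $\sigma_i(\cdot\mid r_i)$ gives him against $\sigma_{-i}$ in $M$. So honesty is an equilibrium of $D$, and it pays the principal $\max S(M)$. This proves \ref{c:each}, and taking suprema gives \ref{c:value}. Both steps work one environment at a time, so they hold on any class of environments.

Now suppose \ref{c:max} fails. Finite sets are dense in $\K(\R)$, and $\V$ and $\max$ are continuous, so some finite $F$ has $\V(F)<b\coloneqq\max F$. By internality, $F$ has at least two elements. Let $E$ be the environment of Lemma~\ref{lem:environment}. Since $v\leq b$ and $S(M^+)=\{b\}$, internality gives $V(E)=\V(S(M^+))=b$.

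If \eqref{eq:gap} were false, there would be direct mechanisms with $\V(S(D_m))\to b$. Because $\V(S(D_m))\leq\max S(D_m)\leq b$, Lemma~\ref{lem:limit} would apply, and continuity would give $\V(F)=b$, a contradiction. Hence \eqref{eq:gap} holds. In particular, \ref{c:value} fails in $E$, which has private values and independent uniform types.
\end{proof}

\appendix
\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:environment}}

\begin{proof}
Put $N\coloneqq|F|$ and $L\coloneqq F\setminus\{b\}$, and fix $c$ with $(b+\max L)/2<c<b$. For $r,s\in F\cup\{c\}$, let
\[
w(r,s)\coloneqq
\begin{cases}
s-|r-s|,& r\in F,\\
c,& r=c.
\end{cases}
\]
Note that
\begin{equation}\label{eq:own}
w(r,s)\leq r,\qquad\text{with equality whenever }r\leq s.
\end{equation}

Let the types be independent and uniform on $T_1=T_2=F$. Call type $b$ \textit{high} and the types in $L$ \textit{low}. The outcomes are $X\coloneqq(F\cup\{c\})\times F$, and the payoffs are
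\begin{align*}
u_i(x,t_i)&\coloneqq
\begin{cases}
\mathbf 1_{\{x_i=t_i\}},& t_i\in L,\\
N\,w(x_i,x_{-i})-\sum_{\ell\in L}w(x_i,\ell),& t_i=b,
\end{cases}\\
v(x,t)&\coloneqq b-\frac N2\bigl(|x_1-t_1|+|x_2-t_2|\bigr)-N^2\,|x_1-x_2|\,\mathbf 1_{\{t=(b,b)\}}.
\end{align*}
Values are private, and part~\ref{p:match} is immediate from the formula for $v$. In $M^+$, the message sets are $F\cup\{c\}$ and $F$. As in $D^0$, the outcome is the pair of messages.

In both mechanisms, honesty is strictly dominant for the low types, so fix their reports to be honest. Let $R_1$ and $R_2$ be the independent random messages of the two high types. Agent $i$ then faces each $\ell\in L$ with probability $1/N$ and a draw of $R_{-i}$ with the remaining probability $1/N$. His high type's expected utility from message $r$ is therefore
\[
\sum_{\ell\in L}w(r,\ell)+\E\,w(r,R_{-i})-\sum_{\ell\in L}w(r,\ell)=\E\,w(r,R_{-i}).
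\]
That is, the high types play the complete-information game with payoff $w$.

\medskip\noindent\textit{Part~\ref{p:direct}.} Under $D^0$, the principal's expected payoff is
\[
b-\frac12\E\bigl[(b-R_1)+(b-R_2)\bigr]-\E|R_1-R_2|
=\frac12\E\bigl[w(R_1,R_2)+w(R_2,R_1)\bigr],
\]
the average of the high types' expected utilities. For $a\in F$, the report $r=a$ uniquely maximizes $w(r,a)=a-|r-a|$. So $R_1=R_2=a$ gives a strict equilibrium, and it pays the principal $a$.

Conversely, take any equilibrium, and let $a_i\in F$ be the least report in the support of $R_i$. If $a_i<a_{-i}$, then by \eqref{eq:own} agent $i$'s high type earns $a_i$ from report $a_i$ and the larger amount $a_{-i}$ from report $a_{-i}$, which is impossible. So $a_1=a_2\eqqcolon a$. Report $a$ is a best reply for both high types, and by \eqref{eq:own} it earns $a$. Each of them therefore has equilibrium utility $a$, and the principal receives $a\in F$.

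\medskip\noindent\textit{Part~\ref{p:plus}.} Take any equilibrium of $M^+$. Agent 1's high type earns $c$ from message $c$ and, by \eqref{eq:own}, at most $\ell<c$ from any $\ell\in L$. So $R_1\in\{c,b\}$. For $s=c$ and for $s=b$, the unique point of $F$ nearest to $s$ is $b$, so $R_2=b$. Then $w(b,b)=b>c$ forces $R_1=b$. Since an equilibrium exists, honest reporting is the unique one, and by part~\ref{p:match} it pays the principal $b$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}

\begin{proof}
The principal's payoff at a mixed profile is an average of her payoffs at pure profiles. So for each $m$ some pure profile, not necessarily an equilibrium, pays her at least $\max S(D_m)$ in $D_m$. There are finitely many pure profiles, so along a subsequence the same one works, say $\pi=(\pi_1,\pi_2)$ with $\pi_i\colon T_i\to T_i$. Thus
\[
\sum_{t\in T}p(t)\,v\bigl(D_m(\pi(t)),t\bigr)\to b.
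\]
By full support and Lemma~\ref{lem:environment}\ref{p:match}, the lottery $D_m(\pi(t))$ converges to the point mass at $t$, for every $t$. These limits are distinct, so each $\pi_i$ is injective and hence a permutation of $T_i$. Replacing $D_m$ by $D_m\circ\pi$ only renames messages and leaves $S(D_m)$ unchanged. I may therefore assume that $D_m\to D^0$.

All expected payoffs are jointly continuous in the direct mechanism and the strategy profile. By Lemma~\ref{lem:environment}\ref{p:direct}, each $a\in F$ comes from a strict equilibrium of $D^0$. Its finitely many strict inequalities also hold in $D_m$ for large $m$, so it is an equilibrium there, with payoff tending to $a$. In the other direction, suppose that for some $\varepsilon>0$, infinitely many $D_m$ had an equilibrium with payoff at distance at least $\varepsilon$ from $F$. The set of strategy profiles is compact, and a cluster point of these equilibria would be an equilibrium of $D^0$ with payoff outside $F$, contradicting $S(D^0)=F$. As $F$ is finite, the two directions together give $d_H(S(D_m),F)\to0$.
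\end{proof}

\end{document}
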